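\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\sub}{\subseteq}

\title{Homomorphism Covers and Random Tur\'an Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nie and Spiro bounded the random Tur\'an number $\ex(G^r_{n,p},F)$ from below in terms of how badly the $r$-graph $F$ violates Sidorenko's inequality. We replace their exponent by a function $\Lambda_F$, defined by covering the homomorphisms of $F$ with homomorphisms of its densest subgraphs. For every $F$ other than a matching, balanced or not, and $p=\om n^{-1/m_r(F)}$ with $\om\ge1$, we show that a.a.s.\ $\ex(G^r_{n,p},F)\ge(1-o(1))\Lambda_F(\om)n^{r-1/m_r(F)}$. This is tight up to a factor $O(\log^2 2\om)$ in a polynomial range of $\om$, and a finite version of the bound is tight up to the same factor for all $\om\ge 1$. The improvement over the Nie--Spiro bound can be polynomial. We use it to determine the random Tur\'an exponent of every $r$-partite triangle at all densities, and to find a balanced Sidorenko $3$-graph, all of whose densest subgraphs are Sidorenko, with no flat middle range.
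\end{abstract}

\section{Introduction}

Extending a theorem of Conlon, Lee, and Sidorenko~\cite{CLS}, Nie and Spiro~\cite{NS} showed that hypergraphs which violate Sidorenko's inequality have unexpectedly large random Tur\'an numbers. Their bound comes from counting the homomorphisms of the forbidden hypergraph. We show that it is better to \emph{cover} these homomorphisms using the densest subgraphs. The resulting bound can be polynomially stronger, and it comes with a matching upper bound that needs no balancedness assumption.

An $r$-graph is an $r$-uniform hypergraph, where $r\ge2$. We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$. The forbidden $r$-graph $F$ is fixed and is assumed to have two intersecting edges. Neither $F$ nor the subgraphs of $F$ that we consider have isolated vertices. Implicit constants depend only on $F$ unless a subscript says otherwise.

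\subsection{Sidorenko Hypergraphs}
Let $\Hom(F,H)$ be the set of maps $V(F)\to V(H)$ sending edges onto edges, and put $t_F(H)=|\Hom(F,H)|/v(H)^{v(F)}$. Let $K_r^r$ denote a single edge. One calls $F$ \emph{Sidorenko} if $t_F(H)\ge t_{K_r^r}(H)^{e(F)}$ for all $H$. For $r$-partite $F$, the failure of this inequality is measured by
\[s(F)=\sup\{s:\ t_F(H)=t_{K_r^r}(H)^{e(F)+s}\text{ for some $H$ with }e(H)>0\}.\]
This number is finite, since complete $r$-partite $r$-graphs are Sidorenko, and random $H$ show that it is non-negative. It vanishes exactly when $F$ is Sidorenko.

Sidorenko~\cite{Sid91,Sid93} conjectured that $s(F)=0$ for all bipartite graphs. A counterexample, which we do not use, was recently announced in~\cite{OAI}. For $r\ge3$, many examples with $s(F)>0$ appear in~\cite{CLS,NS}, and upper bounds on $s(F)$ are proved in~\cite{Lee,NS}.

\subsection{Random Tur\'an Numbers}
The \emph{random Tur\'an number} $\ex(G^r_{n,p},F)$ is the size of a largest $F$-free subgraph of the binomial random $r$-graph $G^r_{n,p}$. Put
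\[m=m_r(F)=\max\left\{\frac{e(J)-1}{v(J)-r}:\ J\sub F,\ e(J)\ge2\right\},\qquad \om=pn^{1/m}.\]
Our assumption on $F$ gives $1/m\le r-1$. A subgraph attaining the maximum is called \emph{densest}, and $\cD(F)$ is the set of densest subgraphs. We call $F$ \emph{balanced} if $F\in\cD(F)$.

When $\om=o(1)$, almost all edges can be kept. When $\om\ge1$, the deletion method gives $\Omega(n^{r-1/m})$ edges. We say that $F$ has a \emph{flat middle range} if for some $\ep>0$ we have $\ex(G^r_{n,p},F)=n^{r-1/m+o(1)}$ asymptotically almost surely (a.a.s.) at $\om=n^\ep$.

Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch} solved the problem for $F$ that are not $r$-partite. In the $r$-partite case, tight results are known for particular families. These include even cycles and many complete bipartite graphs~\cite{KKS,MS}, many theta graphs~\cite{McS}, loose triangles~\cite{NSV,Nie}, loose even cycles with $r\ge4$~\cite{MY,Nie24}, and large expansions of strictly balanced Sidorenko hypergraphs~\cite{NS24}. Jiang and Longbrake~\cite{JL} proved general upper bounds for graphs in terms of the Tur\'an number $\ex(n,F)$. The general lower bound that we improve is the following.

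\begin{thm}[Nie and Spiro~\cite{NS}]\label{thm:NS}
Let $F$ be $r$-partite and let $\beta=\frac{v(F)-r}{e(F)-1}$. If $p\ge n^{-\beta}$, then a.a.s.
\[\ex(G^r_{n,p},F)\ge n^{r-\beta-o(1)}(pn^\beta)^{\frac{s(F)}{e(F)-1+s(F)}}.\]
\end{thm}

Thus $F$ has no flat middle range if one of its densest subgraphs is not Sidorenko. It is natural to ask whether the converse holds, and more generally whether Theorem~\ref{thm:NS}, applied to the best subgraph of $F$, is always tight just above the threshold $\om=1$.

\subsection{Our Results}
Both questions have negative answers. The correct bound involves the following function.

\begin{defn}
A \emph{template} for $F$ is an $r$-graph $H$ together with sets $\cC_J\sub\Hom(J,H)$ for $J\in\cD(F)$, such that every $\phi\in\Hom(F,H)$ has $\phi|_{V(J)}\in\cC_J$ for at least one $J$. Write $\mu(\cC_J)=|\cC_J|/v(H)^{v(J)}$. The \emph{value} of the template at $\lambda\ge0$ is
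\[\frac{\lambda\, e(H)}{v(H)^r}-\sum_{J\in\cD(F)}\lambda^{e(J)}\mu(\cC_J).\]
The \emph{gain} $\Lambda_F(\om)$ is the supremum of these values over all templates and all $0\le\lambda\le\om$.
\end{defn}

The function $\Lambda_F$ is non-decreasing and does not involve $n$. Clearly $\Lambda_F(\om)\le\om$, and taking $H=K_r^r$ with $\lambda$ small shows that $\Lambda_F(1)>0$. Our main result is as follows.

\begin{thm}\label{thm:main}
For every $F$ and every $p=\om n^{-1/m}$ with $\om\ge1$, a.a.s.
\[\ex(G^r_{n,p},F)\ge(1-o(1))\Lambda_F(\om)\,n^{r-1/m}.\]
Moreover, there is $\ep=\ep(F)>0$ such that if $1\le\om\le n^\ep$, then a.a.s.
\[\ex(G^r_{n,p},F)=O\big(\Lambda_F(\om)\,n^{r-1/m}\log^2(2\om)\big).\]
In particular, $F$ has a flat middle range if and only if $\Lambda_F(\om)=\om^{o(1)}$ as $\om\to\infty$.
\end{thm}

The upper bound needs both some logarithmic factor and some restriction on $\om$. Indeed, $\Lambda_{C_4}$ is bounded by Corollary~\ref{cor:relative} below, while $\ex(G^2_{n,p},C_4)$ has order $n^{4/3}(\log\om)^{1/3}$ just above the threshold~\cite{KKS} and order $n^{3/2}$ at $p=1$. The restriction disappears if we cover copies rather than homomorphisms.

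\begin{defn}
A \emph{cover} of an $r$-graph $G$ is a family $\cS$ of subsets of $E(G)$, each of size at least two, such that every copy of $F$ in $G$ contains a member of $\cS$. Let
\[D_F(n,p)=\max\Big\{q\,e(G)-\sum_{S\in\cS}q^{|S|}\Big\},\]
where $G$ ranges over $r$-graphs on $[n]$, $\cS$ over covers of $G$, and $q$ over $[0,p]$.
\end{defn}

\begin{thm}\label{thm:all}
For every $F$, every $n\ge r$ and every $0<p\le1$,
\[D_F(n,p)\le\E\,\ex(G^r_{n,p},F)=O\Big(\sum_{i\ge0}(i+1)D_F(n,2^{-i}p)\Big).\]
If $\om\ge1$, the right-hand side is $O(D_F(n,p)\log^2(2\om))$.
\end{thm}

So at every density it is nearly optimal to fix a host in advance, sparsify it at random, and delete. The main input here is the container theorem of Campos and Samotij~\cite{CS}. Since $D_F(n,1)=\ex(n,F)$, Theorem~\ref{thm:all} says nothing new about classical Tur\'an numbers. It does show that, for fixed $\om$, the normalized random Tur\'an number is almost decreasing in $n$.

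\begin{cor}\label{cor:mono}
Let $g(n,\om)=n^{1/m-r}\,\E\,\ex(G^r_{n,\om n^{-1/m}},F)$. If $\om\ge1$ and $n\ge N\ge\max\{r,\om^m\}$, then $g(n,\om)=O(g(N,\om)\log^2(2\om))$.
\end{cor}

Covering with a single subgraph already strengthens Theorem~\ref{thm:NS}. For $r$-partite $F$ and $J\sub F$, let $t_{F,J}(H)$ be the proportion of maps $V(J)\to V(H)$ that extend to a member of $\Hom(F,H)$, and put
\[s(F,J)=\sup\{s:\ t_{F,J}(H)=t_{K_r^r}(H)^{e(J)+s}\text{ for some $H$ with }e(H)>0\}.\]
As $t_F\le t_{F,J}\le t_J$, we have $s(J)\le s(F,J)<\infty$. Also $s(F,F)=s(F)$, so Theorem~\ref{thm:NS} is the case $J=F$ of part (a) below.

\begin{cor}\label{cor:relative}
Let $F$ be $r$-partite, let $J\sub F$ have $e(J)\ge2$ and $\beta:=\frac{v(J)-r}{e(J)-1}<r$, and put $\sigma=\frac{s(F,J)}{e(J)-1+s(F,J)}$.
\begin{itemize}
\item[(a)] If $p\ge n^{-\beta}$, then a.a.s.\ $\ex(G^r_{n,p},F)\ge n^{r-\beta-o(1)}(pn^\beta)^\sigma$.
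\item[(b)] If $J$ is the only densest subgraph of $F$, then $\om^{\sigma-o(1)}\le\Lambda_F(\om)\le\om^\sigma$ as $\om\to\infty$. Hence a.a.s.\ $\ex(G^r_{n,p},F)=n^{r-1/m+o(1)}\om^\sigma$ for $1\le\om\le n^{\ep(F)}$.
\end{itemize}
\end{cor}

The improvement is visible with only three edges. Let $a\ge b\ge c\ge1$ with $a+b+c\le r$, and take disjoint sets $A,B,C$ of sizes $a,b,c$. The \emph{triangle} $T^r_{a,b,c}$ has edges $e_1\supseteq A\cup B$, $e_2\supseteq A\cup C$ and $e_3\supseteq B\cup C$, and its remaining vertices have degree one. These are exactly the $r$-partite $r$-graphs formed by three pairwise intersecting edges with no common vertex.

\begin{thm}\label{thm:triangle}
Let $T=T^r_{a,b,c}$, $\theta=\frac{c}{r-a-b}$ and $\nu=\max\{a,\frac{a+b+c}2\}$, so that $1/m_r(T)=r-\nu$. Then $s(T)=\theta$, and for all $p=\om n^{\nu-r}$ with $\om\ge1$, a.a.s.
\[\ex(G^r_{n,p},T)=n^{o(1)}\max\{n^\nu\om^\sigma,\ pn^{r-1}\},\qquad
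\sigma=\begin{cases}\theta/(2+\theta)&\text{if }a<b+c,\\ \theta/(1+\theta)&\text{if }a\ge b+c.\end{cases}\]
\end{thm}

The case $a=b=c=1$ is the loose triangle, treated in~\cite{NSV,Nie,NS}. Two-edge $r$-graphs are Sidorenko by the Cauchy--Schwarz inequality. So for $a\ge b+c$, Theorem~\ref{thm:NS} gives at most $n^\nu\om^{\theta/(2+\theta)}$, whichever subgraph it is applied to. For example, $T^4_{2,1,1}$ is balanced and has random Tur\'an number $p^{1/2}n^{3+o(1)}$ for all $p\ge n^{-2}$, whereas Theorem~\ref{thm:NS} gives $p^{1/3}n^{8/3-o(1)}$.

Our last result shows that Sidorenko's inequality does not guarantee a flat middle range, even for balanced $F$. It also shows that Theorem~\ref{thm:main} needs templates that use several subgraphs at once.

\begin{thm}\label{thm:converse}
There are $3$-partite $3$-graphs $F_0\sub F_1$ with $m_3(F_0)=m_3(F_1)=1$ such that:
\begin{itemize}
\item[(a)] $F_0$, $F_1$ and all of their densest subgraphs are Sidorenko;
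\item[(b)] $F_1$ is balanced, and $s(F_0,J)=0$ for every $J\in\cD(F_0)$;
\item[(c)] for all $p\ge1/n$, a.a.s.\ $\ex(G^3_{n,p},F_1)\ge\ex(G^3_{n,p},F_0)=\Omega(n^2(pn)^{1/4})$.
\end{itemize}
\end{thm}

\section{Proof of Theorem~\ref{thm:all}}
We begin with the deletion method, together with a standard variance bound that lets us work with expectations.

\begin{lem}\label{lem:delete}
The variable $X=\ex(G^r_{n,p},F)$ satisfies $\E X\ge D_F(n,p)$ and $\mathrm{Var}\,X\le\E X$. In particular, if $\E X\to\infty$, then a.a.s.\ $X=(1+o(1))\E X$.
\end{lem}
\begin{proof}
Given $G$, $\cS$ and $q\le p$, couple the random $r$-graphs so that $G^r_{n,q}\sub G^r_{n,p}$. Delete from $G\cap G^r_{n,q}$ one edge of each member of $\cS$ that it contains. The result is $F$-free and has at least $qe(G)-\sum_Sq^{|S|}$ edges in expectation.

For an $r$-set $f$, let $X_f$ be the size of a largest $F$-free subgraph of $G^r_{n,p}-f$. Then $X-X_f\in\{0,1\}$, and $X=X_f$ for all $f$ outside a fixed largest $F$-free subgraph. The Efron--Stein inequality gives $\mathrm{Var}\,X\le\E\sum_f(X-X_f)^2\le\E X$.
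\end{proof}

For a map $\psi:U\to V(H)$, let $\psi^{-1}(H)$ be the $r$-graph on $U$ consisting of the $r$-sets that are mapped onto edges of $H$. Write $(n)_r=n(n-1)\cdots(n-r+1)$. The next lemma extends the random homomorphism argument of~\cite{NS}.

\begin{lem}\label{lem:pull}
Let $\mathcal J$ be a family of subgraphs of $F$, each with at least two edges. Suppose that $\cC_J\sub\Hom(J,H)$ for $J\in\mathcal J$, and that every member of $\Hom(F,H)$ restricts to a member of some $\cC_J$. Then for $0\le q\le p$,
\[D_F(n,p)\ge(n)_r\Big(\frac{q\,e(H)}{v(H)^r}-\sum_{J\in\mathcal J}q^{e(J)}n^{v(J)-r}\mu(\cC_J)\Big).\]
In particular, $D_F(n,p)\ge(n)_rn^{-1/m}\Lambda_F(\om)$.
\end{lem}
\begin{proof}
Choose $\psi:[n]\to V(H)$ uniformly and let $G=\psi^{-1}(H)$. Let $\cS$ consist of the sets $\iota(E(J))$, where $J\in\mathcal J$ and $\iota:V(J)\to[n]$ is an injection with $\psi\circ\iota\in\cC_J$. This is a cover of $G$. We have $\E e(G)=(n)_re(H)/v(H)^r$, and the expected number of such injections for a given $J$ is at most $(n)_rn^{v(J)-r}\mu(\cC_J)$. This proves the first bound. For the second, take $q=\lambda n^{-1/m}$ and note that $q^{e(J)}n^{v(J)-r}=\lambda^{e(J)}n^{-1/m}$ for $J\in\cD(F)$.
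\end{proof}

For the upper bound we use the following form of the container theorem of~\cite{BMS,ST}.

\begin{thm}[Campos and Samotij {\cite[Theorem A]{CS}}]\label{thm:CS}
For each $k\ge2$ there is $K\ge1$ with the following property. Let $\mathcal H$ be a $k$-uniform hypergraph on a finite set $V$, and let $0<q\le1/K$. There are a family $\mathcal P$ of subsets of $V$, each of size at most $Kq|V|$, and sets $C(P)\sub V$ for $P\in\mathcal P$, such that:
\begin{itemize}
\item[(i)] every independent set $I$ satisfies $P\sub I\sub C(P)$ for some $P\in\mathcal P$;
\item[(ii)] for each $P\in\mathcal P$ there is a family $\cS$ of subsets of $C(P)$, each of size at least two, such that every edge of $\mathcal H$ inside $C(P)$ contains a member of $\cS$ and $\sum_{S\in\cS}q^{|S|}\le q|C(P)|$.
\end{itemize}
\end{thm}

We iterate this theorem and count the sets $P$ with weights, much as Morris and Saxton do in~\cite{MS}.

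\begin{proof}[Proof of Theorem~\ref{thm:all}]
The lower bound is in Lemma~\ref{lem:delete}. For the upper bound, take $K$ from Theorem~\ref{thm:CS} with $k=e(F)$, and put
\[q_i=2^{-i}p/K,\qquad D_i=D_F(n,2^{-i}p),\qquad M=8K\sum_{i\ge0}(i+1)D_i.\]
Call an $r$-graph $G$ on $[n]$ \emph{$i$-small} if $q_ie(G)\le4D_i$. If $G$ has a cover with $\sum_Sq_i^{|S|}\le q_ie(G)$, then it is $i$-small, because
\[D_i\ge\frac{q_i}2e(G)-\sum_S\Big(\frac{q_i}2\Big)^{|S|}\ge\frac{q_i}4e(G).\]
Covering by all pairs of edges shows that $G_{L+1}:=K_n^r$ is $(L+1)$-small for some large $L$.

Let $I\sub K_n^r$ be $F$-free. For $i=L,\dots,0$, apply Theorem~\ref{thm:CS} with $q=q_i$ to the hypergraph of copies of $F$ in $G_{i+1}$. Choose $P_i$ with $P_i\sub I\cap G_{i+1}\sub C(P_i)$, and set $G_i=C(P_i)\setminus P_i$. Then $G_i$ is $i$-small and is determined by $P_L,\dots,P_i$. The sets $P_L,\dots,P_0,G_0$ are disjoint, and their union contains $I$.

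Fix $P_L,\dots,P_{i+1}$. Every possible $P_i$ has size at most
\[\ell:=2^{-i}p\,e(G_{i+1})=2Kq_{i+1}e(G_{i+1})\le8KD_i,\]
and therefore
\[\sum_{P_i}p^{|P_i|}\le2^{i\ell}\sum_{P\sub E(G_{i+1})}(2^{-i}p)^{|P|}\le e^{(i+1)\ell}\le e^{8K(i+1)D_i}.\]
So every sequence has $\sum_i|P_i|\le M$, and the sum of $p^{\sum_i|P_i|}$ over all sequences is at most $e^M$. Also $p\,e(G_0)\le4KD_0\le M/2$.

Taking $I$ to be a largest $F$-free subgraph of $G^r_{n,p}$, we see that $X=e(I)$ satisfies
\[e^X\le\sum_{P_L,\dots,P_0}\mathbf 1\big[P_L\cup\dots\cup P_0\sub G^r_{n,p}\big]\exp\big(M+|G_0\cap G^r_{n,p}|\big).\]
The two factors in each term are independent, so $\E e^X\le e^{2M+(e-1)M/2}\le e^{3M}$. Jensen's inequality gives $\E X\le3M$.

Finally, suppose $\om\ge1$. Lemma~\ref{lem:pull} gives $D_0=\Omega(n^{r-1/m})$, so
\[D_i\le\min\{D_0,\,2^{-i}pn^r\}=O\big(D_0\min\{1,2^{-i}\om\}\big).\]
Summing gives $M=O(D_0\log^2(2\om))$.
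\end{proof}

\section{Proof of Theorem~\ref{thm:main} and the Corollaries}
To deduce Theorem~\ref{thm:main}, we must turn a cover into a template. A cover ignores non-injective homomorphisms and may use subgraphs that are not densest. This leaves only a few homomorphisms uncovered, but their restrictions to a densest subgraph can be numerous, so we cannot simply add them to some $\cC_J$. We instead pass to a random sample of the vertices which contains none of them.

\begin{prop}\label{prop:round}
There is $\ep=\ep(F)>0$ such that $D_F(n,p)=O(\Lambda_F(\om)n^{r-1/m})$ whenever $1\le\om\le n^\ep$.
\end{prop}
\begin{proof}
Let $(G,\cS,q)$ attain $D=D_F(n,p)$ and put $\lambda=qn^{1/m}\le\om$. If $\lambda<1$, then $D\le n^{r-1/m}$ and we are done, so assume $\lambda\ge1$. Since $\sum_Sq^{|S|}\le qn^r$, the family $\cS$ has at most $q^{1-j}n^r\le n^{r+(j-1)/m}$ members of size $j$.

For $J\sub F$ with $e(J)\ge2$, let $\cA_J$ be the set of injections $\phi:V(J)\to[n]$ with $\phi(E(J))\in\cS$. Each member of $\cS$ arises from at most $L:=2^{e(F)}v(F)!$ pairs $(J,\phi)$. Hence there is $\gamma=\gamma(F)\in(0,1]$ such that for all $J\notin\cD(F)$,
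\[|\cA_J|n^{-v(J)}\le Ln^{r+(e(J)-1)/m-v(J)}\le Ln^{-\gamma}.\]
Call a map $x:V(F)\to[n]$ \emph{bad} if $x\in\Hom(F,G)$ and $x|_{V(J)}\notin\cA_J$ for all $J\in\cD(F)$. As $\cS$ is a cover, a bad map is either non-injective or restricts to a member of $\cA_J$ for some $J\notin\cD(F)$. So the proportion $\eta$ of bad maps is $O(n^{-\gamma})$.

Call a map $\pi$ defined on $V(F)$ \emph{admissible} if it is injective on every edge and on the vertex set of every densest subgraph. Put $B=2^{v(F)}$.

\begin{claim}\label{cl:box}
If $\pi:V(F)\to Q$ is an admissible surjection and $y:Q\to[n]$ is uniformly random, then $y\circ\pi$ is bad with probability at most $\eta^{1/B}$.
\end{claim}
\begin{proof}
Let $Y$ be the set of $y$ for which $y\circ\pi$ is bad, and let $\zeta=|Y|/n^{|Q|}$. A \emph{section} is a map $\tau:Q\to V(F)$ with $\pi\circ\tau=\mathrm{id}$. There are $\prod_{i\in Q}|\pi^{-1}(i)|\le B$ sections. Apply Jensen's inequality once for each $i\in Q$, as in the usual proof that complete partite hypergraphs are Sidorenko. This shows that, with probability at least $\zeta^B$, a uniform map $x:V(F)\to[n]$ has $x\circ\tau\in Y$ for every section $\tau$.

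Every such $x$ is bad. Indeed, let $W$ be an edge or the vertex set of a densest subgraph. Since $\pi$ is injective on $W$, some section has $\tau\circ\pi=\mathrm{id}$ on $W$, and then $x$ agrees on $W$ with the bad map $x\circ\tau\circ\pi$. Thus $\zeta^B\le\eta$.
\end{proof}

Let $\delta=\gamma/(2Bv(F))$ and $N=\lceil n^\delta\rceil$. Choose $\psi:[N]\to[n]$ uniformly and put $H=\psi^{-1}(G)$. For $J\in\cD(F)$, let $\cC_J$ consist of those $\phi\in\Hom(J,H)$ that are non-injective or satisfy $\psi\circ\phi\in\cA_J$. If this is not a template, then $\psi\circ\pi$ is bad for some admissible $\pi:V(F)\to[N]$. By Claim~\ref{cl:box}, this has probability at most $N^{v(F)}\eta^{1/B}=O(n^{-\delta})$.

Now consider
\[Z=\frac\lambda L\cdot\frac{e(H)}{N^r}-\sum_{J\in\cD(F)}\Big(\frac\lambda L\Big)^{e(J)}\mu(\cC_J).\]
We always have $Z\le\om$, and $Z\le\Lambda_F(\om)$ whenever we obtain a template. Hence
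\[\E Z\le\Lambda_F(\om)+O(\om n^{-\delta}).\]
On the other hand, $\E e(H)=(N)_re(G)/n^r$ and $\E\mu(\cC_J)\le|\cA_J|n^{-v(J)}+O(1/N)$. For densest $J$ we have $\lambda^{e(J)}n^{-v(J)}=q^{e(J)}n^{1/m-r}$. Using $e(J)\ge2$ and $\sum_Jq^{e(J)}|\cA_J|\le L\sum_Sq^{|S|}$, we obtain
\[\E Z\ge\frac{n^{1/m-r}}L\Big(qe(G)-\sum_{S\in\cS}q^{|S|}\Big)-O(\om^{e(F)}n^{-\delta})=\frac{Dn^{1/m-r}}L-O(\om^{e(F)}n^{-\delta}).\]
With $\ep=\delta/(2e(F))$, both error terms are $o(1)$. The result follows since $\Lambda_F(\om)\ge\Lambda_F(1)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:delete} and~\ref{lem:pull} give the lower bound in expectation. Theorem~\ref{thm:all} and Proposition~\ref{prop:round} give the upper bound in expectation. Since $n^{r-1/m}\to\infty$, both hold a.a.s.\ by Lemma~\ref{lem:delete}. The last assertion follows from the two bounds and the monotonicity of $\Lambda_F$.
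\end{proof}

The next proof samples vertices, a device used for related purposes in~\cite{FMS,JL}.

\begin{proof}[Proof of Corollary~\ref{cor:mono}]
Let $(G,\cS,q)$ attain $D_F(n,\om n^{-1/m})$. We may assume that every $S\in\cS$ lies in a copy of $F$, and so spans at least $r+(|S|-1)/m$ vertices. Restrict $G$ and $\cS$ to a random set of $N$ vertices, and replace $q$ by $q(n/N)^{1/m}$. An edge survives with probability $\rho=(N)_r/(n)_r$, and $S$ survives with probability at most $\rho(N/n)^{(|S|-1)/m}$. Taking expectations gives
\[D_F(N,\om N^{-1/m})\ge\rho\,(n/N)^{1/m}D_F(n,\om n^{-1/m}).\]
Now apply Theorem~\ref{thm:all} to both sides.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:relative}]
We use tensor powers as in~\cite{CLS,NS}. Put $j=e(J)$, and take $H$ with $t_{K_r^r}(H)=\al\in(0,1)$ and $t_{F,J}(H)=\al^{j+s}$, where $s>-1$ is close to $s(F,J)$. A homomorphism into the tensor power $H^{\otimes N}$ is an $N$-tuple of homomorphisms into $H$. Thus $t_{K_r^r}(H^{\otimes N})=\al^N$ and $t_{F,J}(H^{\otimes N})=\al^{N(j+s)}$.

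Given $w\ge1$, let $N\ge1$ be least such that $w^{j-1}\al^{N(j-1+s)}\le1/(2r!)$. Then
\begin{equation}\label{eq:tensor}
\frac{w\al^N}{r!}-w^j\al^{N(j+s)}\ge\frac{w\al^N}{2r!}=\Omega_H\big(w^{s/(j-1+s)}\big).
\end{equation}
Apply Lemma~\ref{lem:pull} to $H^{\otimes N}$ with $q=p=wn^{-\beta}$ and $\mathcal J=\{J\}$, where $\cC_J$ is the set of maps that extend to homomorphisms of $F$. It shows that $D_F(n,p)$ is at least $(n)_rn^{-\beta}$ times the left side of \eqref{eq:tensor}. Letting $s\to s(F,J)$ and using Lemma~\ref{lem:delete} proves (a).

For (b), the same sets form a template, so \eqref{eq:tensor} gives $\Lambda_F(\om)\ge\om^{\sigma-o(1)}$. Conversely, in any template $\cC_J$ contains all extendable maps, so $\mu(\cC_J)\ge\al^{j+s(F,J)}$ with $\al=t_{K_r^r}(H)$. If its value at $\lambda\le\om$ is positive, then $\lambda^j\al^{j+s(F,J)}<\lambda\al$. The value is then at most $\lambda\al\le\lambda^\sigma\le\om^\sigma$. The last statement follows from Theorem~\ref{thm:main}.
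\end{proof}

\section{Proof of Theorem~\ref{thm:triangle}}
In this section $k=a+b$ and $t=a+b+c$, so that $2\le k<r$ and $\theta=c/(r-k)\le1$. The lower bound uses the following result of Gowers and Janzer~\cite{GJ}, in the stronger form observed by Nie~\cite{Nie}. We include a short proof in the style of Behrend~\cite{Beh}.

\begin{lem}\label{lem:GJ}
For arbitrarily large $N$ there is an $N$-vertex $r$-graph $H$ with $N^{k-o(1)}$ edges and the following property. If every pair in a vertex set $U$ lies in an edge, and $e$ is an edge with $|U\cap e|\ge k$, then $U\sub e$. In particular, every $k$-set lies in at most one edge.
\end{lem}
\begin{proof}
Let $M=2^d$, and consider the polynomials $f(z)=\sum_{j=0}^{k-1}y_jz^j$ with $y_j\in[M]^d$. The Gram matrix of $y_0,\dots,y_{k-1}$ takes at most $(dM^2)^{k^2}$ values, so some set $\mathcal P$ of $2^{kd^2-O(d)}$ polynomials shares one Gram matrix. Let $H$ have vertex set $[r]\times[kr^kM]^d$, of size $2^{d^2+O(d)}$, and an edge $\{(i,f(i)):i\in[r]\}$ for each $f\in\mathcal P$.

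Let $U=\{(i,x_i):i\in I\}$ be as in the statement, and suppose $x_i=f(i)$ for all $i$ in a $k$-set $I_0$, where $f\in\mathcal P$. The numbers $\langle f(i),f(j)\rangle$ are the same for all members of $\mathcal P$, so $\langle x_i,x_j\rangle=\langle f(i),f(j)\rangle$ for $i,j\in I$. For $j\in I$, interpolation gives reals $c_i$ with $f(j)=\sum_{i\in I_0}c_if(i)$. Expanding the square shows $\|x_j-\sum_{i\in I_0}c_ix_i\|^2=0$, so $x_j=f(j)$.
\end{proof}

The upper bound uses a well-spread random triangle.

\begin{lem}\label{lem:spread}
Let $G$ be an $n$-vertex $r$-graph with $E=\al n^r>0$ edges. There is a random $\phi\in\Hom(T,G)$ such that:
\begin{itemize}
\item[(i)] each value of $(\phi(e_1),\phi(e_2),\phi(e_3))$ has probability $O(\al^{-\theta}n^t/E^3)$;
\item[(ii)] if $\al\ge1/n$ and $i\ne j$, each value of $(\phi(e_i),\phi(e_j))$ has probability $O(\al^{-\theta}n^a/E^2)$;
\item[(iii)] $\phi$ fails to be injective with probability $O(1/(\al n))$.
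\end{itemize}
\end{lem}
\begin{proof}
As long as some set $X$ with $1\le|X|<r$ has positive degree less than $E/(2rn^{|X|})$, delete all edges containing it. At least $E/2$ edges remain. We work in the remaining $r$-graph $G'$, and write $d(X)$ for the number of its edges containing $X$.

For a $k$-set $X$ with $d(X)>0$, call a $c$-set $Z$ disjoint from $X$ \emph{heavy for $X$} if $d(X\cup Z)>Ld(X)^{1-\theta}$, where $L$ is a large constant. There are at most $2^rd(X)^\theta/L$ such sets. By the Kruskal--Katona theorem, a family of $h$ sets of size $c$ contains all $c$-subsets of only $O(h^{1/\theta})$ sets of size $r-k$. So only $O(L^{-1/\theta}d(X))$ edges $f\supseteq X$ have all $c$-subsets of $f\setminus X$ heavy for $X$. Summing over $X$ and taking $L$ large, we find at least $E/4$ \emph{good} edges $f$, meaning that for every $k$-set $X\sub f$ some $c$-subset of $f\setminus X$ is not heavy for $X$.

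Choose a good edge $f$ uniformly. Map $A\cup B$ bijectively to a $k$-subset $X_1$ of $f$ of least degree, and map $C$ bijectively to a $c$-subset of $f\setminus X_1$ that is not heavy for $X_1$. Then extend $\phi$ to each $e_i$, independently and uniformly among the extensions that send $e_i$ onto an edge of $G'$.

Put $X_2=\phi(A\cup C)$, $X_3=\phi(B\cup C)$ and $U=\phi(A\cup B\cup C)$. We always have
\begin{equation}\label{eq:degrees}
\frac{d(U)}{d(X_1)}\le Ld(X_1)^{-\theta}=O(\al^{-\theta}n^{-c}),\qquad\frac1{d(X_2)}=O\Big(\frac{n^{a+c}}E\Big),\qquad\frac1{d(X_3)}=O\Big(\frac{n^{b+c}}E\Big).
\end{equation}
Any two edges of $T$ contain $A\cup B\cup C$ in their union, so prescribing their images leaves $O(1)$ possibilities for $\phi|_{A\cup B\cup C}$. Each possibility has probability at most $4d(U)/E$. Given it, the $\phi(e_i)$ are independent and $\phi(e_i)$ is uniform among $d(X_i)$ edges. Thus \eqref{eq:degrees} gives (i), and it gives (ii) for the pairs containing $e_1$.

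For the pair $e_2,e_3$, we must bound $d(U)/(E\,d(X_2)d(X_3))$. If $b=c$, then $|X_2|=k$, so $d(X_2)\ge d(X_1)$ and \eqref{eq:degrees} again suffices. If $b>c$, then $d(U)\le n^{r-t}$ gives the bound $O(\al^{-1}n^c/E^2)$, and $\al^{-1}n^c\le n^{c+1}\le n^a$.

For (iii), note that $\phi$ is injective on $A\cup B\cup C$. Given the rest of $\phi$, the image of a vertex of degree one is uniform on a set of at least $\al n/(2r)$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
We start with the lower bounds. Let $H$ be given by Lemma~\ref{lem:GJ}, and let $J=\{e_1,e_2\}$. Every pair in $A\cup B\cup C$ lies in an edge of $T$, so every $\phi\in\Hom(T,H)$ has $\phi(C)\sub\phi(e_1)$. There are therefore $O(N^k)$ choices for $\phi$ on $e_1\cup C$. A set of $j\le k$ vertices lies in at most $N^{k-j}$ edges, so there are then $O(N^{b-c})$ choices on $e_2$ and $O(N^{a-c})$ choices on $e_3$. Since $v(J)=2r-a$ and $v(T)=3r-t$,
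\[t_{T,J}(H)=O(N^{2(k-r)-c}),\qquad t_T(H)=O(N^{3(k-r)-c}).\]
As $t_{K_r^r}(H)=N^{k-r-o(1)}$, both $s(T,J)$ and $s(T)$ are at least $\theta$.

Apply Corollary~\ref{cor:relative}(a) with the subgraph $T$ if $a<b+c$, and with the subgraph $J$ otherwise. This gives the lower bound $n^{\nu-o(1)}\om^\sigma$. The edges through a fixed vertex form a $T$-free subgraph, which gives the lower bound $\Omega(pn^{r-1})$.

Lemma~\ref{lem:spread}(i) shows that $t_T(G)=\Omega(t_{K_r^r}(G)^{3+\theta})$ for every $G$. Applying this to tensor powers of $G$ removes the constant, so $s(T)=\theta$.

It remains to bound $D_T(n,p)$, which we do for all $0<p\le1$. Let $(G,\cS,q)$ attain it and write $E=e(G)=\al n^r$, so that $D_T(n,p)\le qE$. If $\al n$ is at most a large constant, then $qE=O(pn^{r-1})$. Otherwise the map $\phi$ of Lemma~\ref{lem:spread} is injective with probability at least $1/2$, and then its image contains a member of $\cS$. Since $\cS$ has at most $q^{1-j}E$ members of size $j$, a union bound gives
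\[1=O\Big(\frac{\al^{-\theta}n^a}{qE}+\frac{\al^{-\theta}n^t}{(qE)^2}\Big),\qquad\text{so}\qquad qE=O\big(\al^{-\theta}n^a+\al^{-\theta/2}n^{t/2}\big).\]
If $a\ge b+c$, the first term dominates, and we set $\kappa=\theta$. If $a<b+c$, the second dominates because $a\le(t-1)/2$ and $\al^{-\theta}\le n$, and we set $\kappa=\theta/2$. In both cases $qE=O(n^\nu\al^{-\kappa})$. We also have $qE\le n^\nu\om\al$, and $\min\{\al^{-\kappa},\om\al\}\le\om^{\kappa/(1+\kappa)}=\om^\sigma$. Hence
\[D_T(n,p)=O(n^\nu\om^\sigma+pn^{r-1}).\]
As $\sum_i(i+1)2^{-\sigma i}$ converges, Theorem~\ref{thm:all} and Lemma~\ref{lem:delete} give the same bound a.a.s.\ for $\ex(G^r_{n,p},T)$ when $\om\ge1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:converse}}
A \emph{book} is an $r$-graph whose edges, called \emph{pages}, contain a common $(r-1)$-set. When all densest subgraphs are books, the gain is a classical Tur\'an function. The lower bound below is analogous to the blow-up constructions of~\cite{MS,NSV}.

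\begin{lem}\label{lem:book}
Suppose that every densest subgraph of $F$ is a book, so that $m=1$. Let $\mathcal F$ be the finite family of images of $F$ under homomorphisms that are injective on each densest subgraph. Then $\Lambda_F(N)=\Theta(\ex(N,\mathcal F)/N^{r-1})$ for integers $N\ge r$.
\end{lem}
\begin{proof}
Let $H$ be $\mathcal F$-free with $N$ vertices. Every homomorphism $F\to H$ is non-injective on some book, and hence on some book with two pages. For each two-page book $J\sub F$, let $\cC_J$ be the set of all $r!e(H)$ non-injective members of $\Hom(J,H)$. Let the other sets $\cC_J$ be empty. This template has value at least
\[\frac{\lambda e(H)}{N^r}\Big(1-\frac{r!e(F)^2\lambda}N\Big),\]
and taking $\lambda=N/(2r!e(F)^2)$ gives the lower bound.

Conversely, take a template with value $z$ at some $\lambda\le N$. Carry out the constructions of Lemmas~\ref{lem:pull} and~\ref{lem:delete} on $N$ vertices with $q=\lambda/N$. The resulting $r$-graph has at least $(N)_rz/N$ edges in expectation. It is $\mathcal F$-free, because the image of any homomorphism $F\to\psi^{-1}(H)$ that is injective on each densest subgraph contains a member of the cover.
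\end{proof}

Let $F_0$ be the $3$-graph with edges
\[xyu_i,\qquad x'y'w_j,\qquad u_iw_jz_{ij}\qquad(1\le i\le3,\ 1\le j\le7).\]
Thus $F_0$ consists of two books joined by an expansion of $K_{3,7}$. Let $F_1$ be obtained by adding the pages $xyu_i$ for $4\le i\le6$, the pages $x'y'w_j$ for $8\le j\le10$, and the three edges $zu_4w_8$, $zu_5w_9$, $zu_6w_{10}$. Both $3$-graphs are $3$-partite.

\begin{lem}\label{lem:densest}
We have $m_3(F_0)=m_3(F_1)=1$, and $F_1$ is balanced. Every densest subgraph of $F_0$ is a book. Every densest subgraph of $F_1$ is either a book, or contains all three edges at $z$ and the page of each of its vertices $u_i,w_j$.
\end{lem}
\begin{proof}
Let $J\sub F_1$ have at least two edges. Suppose that it contains pages from $b$ of the two books, $\ell$ edges at $z$, and $h$ vertices $u_i,w_j$ whose pages are not in $J$. Then
\[v(J)-e(J)=2b+h-\max\{\ell-1,0\}.\]
If $b=0$, then $h\ge\max\{3,2\ell\}$, so this is at least $3$. If $b=1$, then $h\ge\ell$, so it is at least $2$, with equality exactly when $h=\ell=0$, that is, when $J$ is a book. If $b=2$, it is at least $2$, with equality exactly when $h=0$ and $\ell=3$. The lemma follows, since $v(J)-e(J)\ge2$ is equivalent to $\frac{e(J)-1}{v(J)-3}\le1$.
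\end{proof}

We use the following result of Sidorenko~\cite{Sid91,Sid93}. Let $\Gamma$ be a bipartite graph with at most three vertices on one side, and let $P\ge0$ be a function on a product of two finite probability spaces. If the vertices $u_i$ and $w_j$ of the two sides are sampled independently from the respective spaces, then
\begin{equation}\label{eq:sid}
\E\prod_{ij\in E(\Gamma)}P(u_i,w_j)\ge(\E P)^{e(\Gamma)}.
\end{equation}

\begin{lem}\label{lem:sid}
The $3$-graph $F_0$ and all densest subgraphs of $F_1$ are Sidorenko.
\end{lem}
\begin{proof}
Books are Sidorenko by Jensen's inequality. So let $J$ be $F_0$ or a densest subgraph of $F_1$ other than a book. Suppose it has $a$ vertices $u_i$, $b$ vertices $w_j$, and $h$ edges that are not pages. Then $a,b,h\ge1$ and $e(J)=a+b+h$.

By taking tensor powers, it suffices to prove $t_J(H)=\Omega(t_{K_3^3}(H)^{e(J)})$ for all $H$ with $e(H)>0$. Fix the threshold $e(H)/(2v(H))$, and repeatedly delete the edges at any vertex whose degree is below it. This keeps at least half of the edges. Let $W$ be the indicator function on $V(H)^3$ of the remaining ordered edges. With all averages uniform, put
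\[\al=\E W,\qquad P(u,w)=\E_zW(u,w,z),\qquad d(u)=\E_wP(u,w).\]
Then $\al\ge t_{K_3^3}(H)/2$, and each $d(u)$ is either zero or at least $\al/6$. For $\xi,\xi'\in V(H)^2$, define
\[R(\xi,\xi')=\E_{u,w}W(u,\xi)P(u,w)W(w,\xi'),\qquad
\rho(\xi,\xi')=\frac1\al\,\E_{u,w}\frac{W(u,\xi)}{d(u)}P(u,w)\frac{W(w,\xi')}{d(w)},\]
where $0/0=0$. Then $R\ge\al^3\rho/36$. Moreover, $\rho$ is a probability density with marginals $\rho_1=P(\xi)/\al$ and $\rho_2=P(\xi')/\al$.

Fix images $\xi$ of $(x,y)$ and $\xi'$ of $(x',y')$ with $\rho(\xi,\xi')>0$. If $z\in V(J)$, then by Jensen's inequality the three edges at $z$ and their six pages contribute a factor of at least $R(\xi,\xi')^3$. To the remaining edges apply \eqref{eq:sid}, with $P$ restricted to $\{u:W(u,\xi)=1\}\times\{w:W(w,\xi')=1\}$. Averaging over the support of $\rho$, we obtain
\begin{align*}
t_J(H)&\ge\E_{\xi,\xi'}\Big[P(\xi)^aP(\xi')^b\Big(\frac{R(\xi,\xi')}{P(\xi)P(\xi')}\Big)^h\Big]\\
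&\ge36^{-h}\al^{a+b+h}\,\E_{\xi,\xi'}\Big[\rho\cdot\Big(\frac\rho{\rho_1\rho_2}\Big)^{h-1}\rho_1^{a-1}\rho_2^{b-1}\Big].
\end{align*}
By Jensen's inequality, the logarithm of the last average is at least
\[(h-1)\E\Big[\rho\log\frac\rho{\rho_1\rho_2}\Big]+(a-1)\E[\rho_1\log\rho_1]+(b-1)\E[\rho_2\log\rho_2].\]
Each of these three averages is a relative entropy, and so is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Lemmas~\ref{lem:densest} and~\ref{lem:sid} give (a) and the first half of (b). Let $J\in\cD(F_0)$, say with pages $xyu_i$ for $i\in I$, and fix $i_0\in I$. Send $x'$ and all $u_i$ with $i\notin I$ to $u_{i_0}$, all $w_j$ to $x$, and $y'$ and all $z_{ij}$ to $y$. This is a homomorphism $F_0\to J$ that fixes $J$, and the other book is handled symmetrically. Hence $t_{F_0,J}=t_J$, and $s(F_0,J)=s(J)=0$.

For (c), we use the fact that there are $K_{4,7}$-free graphs with $N$ vertices and $\Omega(N^{9/4})$ triangles; Alon and Shikhelman~\cite{AS} prove this using the projective norm graphs of~\cite{ARS}. A random partition makes such a graph $3$-partite while keeping a constant proportion of its triangles. Let $H$ be the $3$-graph formed by these triangles.

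Consider any $\phi\in\Hom(F_0,H)$. Because of the books, all $\phi(u_i)$ lie in one part and all $\phi(w_j)$ lie in one part. These parts are different, since each $\phi(u_i)$ is adjacent to each $\phi(w_j)$. One of $\phi(x'),\phi(y')$ lies in the third part, and it too is adjacent to each $\phi(w_j)$. If $\phi$ were injective on both books, the graph would therefore contain $K_{4,7}$. So $H$ is $\mathcal F$-free, and Lemma~\ref{lem:book} gives $\Lambda_{F_0}(\om)=\Omega(\om^{1/4})$. Theorem~\ref{thm:main} with $\om=pn$ completes the proof.
\end{proof}

\section{Concluding Remarks}
We close with three problems that our results leave open.

\textbf{Growth of the Gain.} By Corollary~\ref{cor:relative}(b), the gain grows like a fixed power of $\om$ when the densest subgraph is unique. We have not proved this in general. The difficulty is that a tensor product of templates need not be a template, since the two factors may cover a homomorphism using different subgraphs.

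\begin{quest}
For which $F$ does $\log\Lambda_F(\om)/\log\om$ converge as $\om\to\infty$?
\end{quest}

For the $r$-graphs in Lemma~\ref{lem:book}, this is exactly the question of whether $\log\ex(N,\mathcal F)/\log N$ converges for a certain finite family $\mathcal F$.

\textbf{Graphs.} Theorems~\ref{thm:main} and~\ref{thm:all} apply to graphs, but our examples in which Theorem~\ref{thm:NS} fails to be tight near the threshold all have $r\ge3$.

\begin{quest}
If every densest subgraph of a bipartite graph $F$ is Sidorenko, must $F$ have a flat middle range?
\end{quest}

\textbf{The Logarithmic Factor.} The four-cycle shows that the factor $\log^2(2\om)$ in Theorem~\ref{thm:main} cannot be replaced by $o((\log\om)^{1/3})$. We do not know the least power of $\log(2\om)$ that suffices for every $F$.

\begin{thebibliography}{99}
\small
\bibitem{ARS} N. Alon, L. R\'onyai, and T. Szab\'o. Norm-graphs: variations and applications. \emph{J. Combin. Theory Ser. B}, 76:280--290, 1999.
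\bibitem{AS} N. Alon and C. Shikhelman. Many $T$ copies in $H$-free graphs. \emph{J. Combin. Theory Ser. B}, 121:146--172, 2016.
\bibitem{BMS} J. Balogh, R. Morris, and W. Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.}, 28:669--709, 2015.
\bibitem{Beh} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 32:331--332, 1946.
\bibitem{CS} M. Campos and W. Samotij. Towards an optimal hypergraph container lemma. \emph{Combinatorica}, 46, 2026. arXiv:2408.06617.
\bibitem{CG} D. Conlon and W. T. Gowers. Combinatorial theorems in sparse random sets. \emph{Ann. of Math.}, 184:367--454, 2016.
\bibitem{CLS} D. Conlon, J. Lee, and A. Sidorenko. Extremal numbers and Sidorenko's conjecture. arXiv:2307.04588, 2023.
\bibitem{FMS} A. Ferber, G. McKinley, and W. Samotij. Supersaturated sparse graphs and hypergraphs. \emph{Int. Math. Res. Not.}, 2020(2):378--402.
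\bibitem{GJ} W. T. Gowers and B. Janzer. Generalizations of the Ruzsa--Szemer\'edi and rainbow Tur\'an problems for cliques. \emph{Combin. Probab. Comput.}, 30:591--608, 2021.
\bibitem{JL} T. Jiang and S. Longbrake. Balanced supersaturation and Tur\'an numbers in random graphs. arXiv:2208.10572, 2022.
\bibitem{KKS} Y. Kohayakawa, B. Kreuter, and A. Steger. An extremal problem for random graphs and the number of graphs with large even-girth. \emph{Combinatorica}, 18:101--120, 1998.
\bibitem{Lee} H. Lee. On Sidorenko exponents of hypergraphs. arXiv:2509.08680, 2025.
\bibitem{McS} G. McKinley and S. Spiro. The random Tur\'an problem for theta graphs. arXiv:2305.16550, 2023.
\bibitem{MS} R. Morris and D. Saxton. The number of $C_{2\ell}$-free graphs. \emph{Adv. Math.}, 298:534--580, 2016.
\bibitem{MY} D. Mubayi and L. Yepremyan. On the random Tur\'an number of linear cycles. arXiv:2304.15003, 2023.
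\bibitem{Nie} J. Nie. Random Tur\'an theorem for expansions of spanning subgraphs of tight trees. arXiv:2305.04193, 2023.
\bibitem{Nie24} J. Nie. Tur\'an theorems for even cycles in random hypergraph. \emph{J. Combin. Theory Ser. B}, 167:23--54, 2024.
\bibitem{NS} J. Nie and S. Spiro. Sidorenko hypergraphs and random Tur\'an numbers. arXiv:2309.12873, 2023.
\bibitem{NS24} J. Nie and S. Spiro. Random Tur\'an problems for hypergraph expansions. arXiv:2408.03406, 2024.
\bibitem{NSV} J. Nie, S. Spiro, and J. Verstra\"ete. Triangle-free subgraphs of hypergraphs. \emph{Graphs Combin.}, 37:2555--2570, 2021.
\bibitem{OAI} OpenAI. A counterexample to Sidorenko's conjecture. Preprint, \texttt{github.com/openai/math}, 2026.
\bibitem{ST} D. Saxton and A. Thomason. Hypergraph containers. \emph{Invent. Math.}, 201:925--992, 2015.
\bibitem{Sch} M. Schacht. Extremal results for random discrete structures. \emph{Ann. of Math.}, 184:333--365, 2016.
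\bibitem{Sid91} A. F. Sidorenko. Inequalities for functionals generated by bipartite graphs. \emph{Diskret. Mat.}, 3(3):50--65, 1991.
\bibitem{Sid93} A. Sidorenko. A correlation inequality for bipartite graphs. \emph{Graphs Combin.}, 9:201--204, 1993.
\end{thebibliography}

\end{document}
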